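\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}

\title{Three-point current correlation functions as exact functions of the dimension gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The three-point function of non-Abelian currents has two parity-even structures, dual to the bulk operators $F^2$ and $F^3$. In Effective Conformal Theories the coefficient of the second is an undetermined number, estimated from the dimension gap. We calculate it at one loop for minimally coupled fields of spin $0$, $\frac12$ and $1$ in $AdS_4$ and $AdS_5$. The triangle diagram is obtained in closed form, in terms of polygamma functions, for every dimension $\Delta$ of the field in the loop. No expansion in $1/\Delta$ is made. In three boundary dimensions we also obtain asymptotically sharp upper and lower bounds on the coefficient, and its change under a double-trace flow. We describe a nonlinear response to which $F^2$ does not contribute, and which measures the coefficient directly.
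\end{abstract}

\section{Introduction}

In the AdS/CFT correspondence, integrating out a heavy bulk field generates higher-derivative interactions among the light ones. The boundary correlation functions of light operators therefore carry information about operators of large dimension. Betre \cite{Betre} proposed to extract this information from the three-point function of non-Abelian currents. The bulk operator $\Lambda^{-2}F^3$ gives this correlator a polarization structure different from the Yang--Mills one, so a measurement of the structure determines $\Lambda R_{AdS}$.

The scale $\Lambda$, however, is a free parameter of that calculation. It is related to the spectrum only by an order of magnitude estimate, which presumes a large gap. This raises the question: given the dimensions of the charged operators, what is the coefficient of the $F^3$ structure?

We answer this question at one loop, for bulk gauge theories with minimally coupled matter of spin at most one. We express the coefficient as a number $\eta$, normalized so that a free complex scalar on the boundary, in a representation of Dynkin index $T$, has $\eta=T$. A complex \emph{bulk} scalar dual to an operator of dimension $\Delta=\frac d2+\nu$ then contributes $T\eta_d(\nu)$, where
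\begin{align}
\eta_3(\nu)&=\frac1{\pi^2}\Big[\nu(4\nu^2-5)\,\psi'(\nu+\tfrac12)-(\nu^2-\tfrac14)\,\psi''(\nu+\tfrac12)-4\nu^2+\tfrac{13}3\Big],\label{eta3}\\
\eta_4(\nu)&=\tfrac12\nu(\nu^2-1)\,\psi''(\nu+1)-\tfrac12(3\nu^4-9\nu^2+2)\,\psi'(\nu+1)+\tfrac14(6\nu^3-3\nu^2-15\nu+7).\label{eta4}
\end{align}
Here $\psi=\Gamma'/\Gamma$, and the apparent singularity of $\eta_3$ at $\nu=-\frac12$ is removable. The formulae hold for all $\nu>-1$, that is, everywhere above the unitarity bound. Fermions, massive vectors and the gauge field itself contribute sums of the same functions at shifted arguments, given in (\ref{total}). The dimensions $d=3,4$ are the only integers $d>2$ for which this loop is ultraviolet finite.

The paper is organized as follows. Section 2 recalls the effective description and the earlier work. Section 3 contains the calculation and its checks. Section 4 derives bounds on the gap and describes a measurement of $\eta$. Two integrals are evaluated in the appendices.

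\section{Effective Conformal Theories}

A CFT is expected to have a local bulk dual when it has a large-$N$ expansion and a large gap to higher-spin operators \cite{HPPS}. Fitzpatrick, Katz, Poland and Simmons-Duffin \cite{FKPS} formulated the effective theory of the operators below a cutoff dimension. In this theory non-renormalizable interactions are suppressed by powers of the cutoff. As in any effective theory, their coefficients must be found by matching to a theory that contains the heavy states.

For the three-point current correlator, the tree-level part of this problem is understood. The Yang--Mills diagram was computed in \cite{FMMR} and the $F^3$ diagram in \cite{Betre}. The general solution of the conformal Ward identities is known in position space \cite{OP} and in momentum space \cite{BMS,FLM}. In the numerical bootstrap of non-Abelian currents, the ratio of the two structures enters as a free parameter \cite{HRSV,DKMPSV}.

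The matching requires a loop, and less is known about it. The flat-space coefficient of $F^3$ induced by a heavy particle is classical; see \cite{HLM}. It gives only the leading term at large $\Delta$. At finite AdS radius, the two-point function of the gauge field has been computed at one loop \cite{ACD,CDDS}. For triangle diagrams there are multiple-integral representations \cite{Cardona,AK}, and there are analytic results for conformally coupled scalars in AdS and dS \cite{CS,PW,HMY}. Triangles of arbitrary mass with scalar external legs in dS have recently been reduced to series and to low-dimensional integrals \cite{McCune,dStri}. To our knowledge, the triangle with three external currents has not been evaluated as a function of $\Delta$.

Two observations make the evaluation possible. First, there is a real kinematic configuration in which the triangle is the only diagram, and in which the spin of the internal field drops out. Second, conformal symmetry allows us to send one momentum to zero in this configuration, and the triangle then collapses to a bubble.

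We work in ordinary perturbation theory on a fixed AdS background. We use two of its standard properties: boundary correlators are conformally covariant, and the on-shell effective action does not depend on the gauge chosen for the fluctuations. Graviton loops, fields of higher spin and higher loops are not included.

\section{Three-point Current Correlation Function}

We set $R_{AdS}=1$, use the metric $ds^2=(dz^2+dx^2)/z^2$, and take the Euclidean action
\begin{equation}
S=\frac1{4g^2}\int\!\sqrt g\,F^a_{MN}F^{aMN}+S_{\rm matter}.
\label{action}
\end{equation}
The gauge group is simple, and the gauge field has Dirichlet boundary conditions. Our conventions are $D=\nabla-iA^at^a$, $[t^a,t^b]=if^{abc}t^c$ and $\tr t^at^b=T\delta^{ab}$, with $T=C_A$ in the adjoint representation. The matter consists of minimally coupled scalars and fermions, and of massive vectors arising from the Higgs mechanism. None of these fields mixes linearly with $A$, so none contributes to $\langle JJJ\rangle$ at tree level. Yukawa couplings and scalar self-interactions do not enter at one loop.

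The currents are defined by $\langle\exp\int A\cdot J\rangle=e^{-\Gamma[A]}$. The indices $i,j$ run over the $d$ boundary directions, and we write $\mu=\frac d2-1$.

\subsection{Review of conformal structures}

The part of $\langle J^aJ^bJ^c\rangle$ that is even under parity and proportional to $f^{abc}$ is a combination of two structures \cite{OP}. This is the only part we consider. A convenient basis is given by free fields on the boundary,
\begin{equation}
\langle JJJ\rangle=n_B\langle JJJ\rangle_B+n_F\langle JJJ\rangle_F .
\end{equation}
Here $B$ is a complex scalar and $F$ is a two-component complex fermion, both normalized to $T=1$. The Ward identity fixes one combination in terms of the coefficient $C_J$ of the two-point function:
\begin{equation}
C_J=\frac2{S_d^2}\Big(\frac{n_B}{d-2}+n_F\Big),\qquad S_d=\frac{2\pi^{d/2}}{\Gamma(d/2)} .
\end{equation}
The correlator is therefore determined by $C_J$ and
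\begin{equation}
\eta\equiv n_B-n_F .
\end{equation}
We will see that $\eta$ vanishes for tree-level Yang--Mills theory and is proportional to the coefficient of $F^3$.

\subsection{A configuration that isolates $F^3$}

Let $e_1,e_2,e_3$ be orthonormal vectors on the boundary. Give the $j$th current the polarization $e_j$ and the momentum $\mathbf p_j$, where
\begin{equation}
\mathbf p_1=q_3e_3-q_2e_2,\qquad \mathbf p_2=q_1e_1-q_3e_3,\qquad \mathbf p_3=q_2e_2-q_1e_1 .
\label{triad}
\end{equation}
The momenta sum to zero and the polarizations are transverse. We call this the \emph{orthogonal configuration}, and write $p_j=|\mathbf p_j|$. The bulk fields produced by the three sources are $e_j\,e^{i\mathbf p_j\cdot x}\varphi_{p_j}(z)$, with $A_z=0$ and
\begin{equation}
\varphi_p(z)=\frac{2^{1-\mu}}{\Gamma(\mu)}(pz)^\mu K_\mu(pz).
\end{equation}
The function $\varphi_p$ is positive, decreases with $p$, and tends to $1$ as $p\to0$.

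Every term of the Yang--Mills cubic vertex contains a product of two different polarizations. Hence the Yang--Mills diagram vanishes in this configuration.

To treat $F^3$, define the matrices $f_j=\mathbf p_j\otimes e_j-e_j\otimes\mathbf p_j$. From (\ref{triad}),
\begin{equation}
\tr f_1f_2f_3=2q_1q_2q_3,\qquad \tr f_2f_3=-2q_2q_3,\qquad e_1\cdot f_3\cdot e_2=0,
\label{ftr}
\end{equation}
together with their cyclic images. The last identity removes all terms containing $F_{zi}$. An interaction $\alpha\int\sqrt g\,f^{abc}F^a{}_M{}^NF^b{}_N{}^PF^c{}_P{}^M$ thus contributes $12i\alpha f^{abc}q_1q_2q_3\,\cB$ to the correlator, where
\begin{equation}
\cB(p_1,p_2,p_3)=\int_0^\infty dz\,z^{5-d}\varphi_{p_1}\varphi_{p_2}\varphi_{p_3}.
\end{equation}
Here and below the momentum-conserving delta function is omitted. The integral $\cB$ is the triple-$K$ form factor of \cite{BMS}.

The Yang--Mills and $F^3$ diagrams span the two structures. A parity-even local vertex needs three derivatives to survive in the orthogonal configuration, so by dimensional analysis there are no contact terms for $d<6$. In any CFT in $d=3,4$ the correlator in this configuration is therefore a constant times $f^{abc}q_1q_2q_3\cB$. The free-field calculations below fix the constant:
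\begin{equation}
\langle J_1^aJ_2^bJ_3^c\rangle=8i\,c_d\,\eta\,f^{abc}q_1q_2q_3\,\cB,\qquad c_d=\frac{\Gamma(\frac d2-1)^3}{32\pi^{d/2}\Gamma(d)} .
\label{general}
\end{equation}
In particular $c_3=1/64$ and $c_4=1/(192\pi^2)$. The effective $F^3$ coupling is $\alpha=\frac23c_d\eta$. Up to normalization, it is the parameter $1/(g^2\Lambda^2)$ of \cite{Betre}.

The one-loop correction to $\Gamma$ is the one-loop effective action evaluated on the classical solution. At third order in the sources it contains triangles, bubbles with a two-gluon vertex, and self-energy insertions on the legs of the Yang--Mills diagram.

The self-energy insertions vanish in the orthogonal configuration. By reflection symmetry, an insertion on leg 3 leaves its polarization proportional to $e_3$, and so does the gauge propagator attached to it. The Yang--Mills vertex then vanishes as before. The same argument removes the $F^2$ counterterm. We will see that the bubbles vanish as well.

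\subsection{Contribution of a charged scalar}

Rescale a complex scalar by $z^{(d-1)/2}$. Its kinetic operator becomes $h_\nu-D_iD_i$ on a flat half-space, where
\begin{equation}
h_\nu=-\p_z^2+\frac{\nu^2-\frac14}{z^2},\qquad
e^{-sh_\nu}(z,z')=\frac{\sqrt{zz'}}{2s}\,e^{-(z^2+z'^2)/4s}\,I_\nu\Big(\frac{zz'}{2s}\Big).
\label{heat}
\end{equation}
The sign of $\nu$ specifies the boundary condition $z^{\nu+1/2}$. The heat kernel is positive for $\nu>-1$.

We expand $\Gamma=\Tr\log(h_\nu-D_iD_i)$. For loop momentum $\ell$, the interaction is $-2A\cdot\ell+A\cdot A$. The second term vanishes because the polarizations are orthogonal, so only the triangle remains.

Order the vertices as $1,2,3$, and give the line opposite to vertex $j$ the momentum $\ell-q_je_j$. Vertex $j$ then supplies $-2\ell_j\varphi_{p_j}$. Introduce a Schwinger parameter $s_j$ for each line, and set $\tau=s_1+s_2+s_3$ and $x_j=s_j/\tau$. The Gaussian integral over $\ell$ is centered on $\sum_jx_jq_je_j$, and its components are independent. It therefore replaces the numerator by
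\begin{equation}
-8\,\ell_1\ell_2\ell_3\ \longrightarrow\ -8\,x_1x_2x_3\,q_1q_2q_3 .
\label{scalarnum}
\end{equation}
The opposite ordering gives the same integral with the opposite sign. The color factor is thus $\tr t^a[t^b,t^c]=iTf^{abc}$, and we obtain
\begin{align}
\langle J_1^aJ_2^bJ_3^c\rangle&=8iTf^{abc}q_1q_2q_3\,\cT_\nu(p_1,p_2,p_3),\\
\cT_\nu&=\int_0^\infty\!\frac{d^3s\;x_1x_2x_3}{(4\pi\tau)^{d/2}}\,
e^{-(s_2s_3p_1^2+s_3s_1p_2^2+s_1s_2p_3^2)/\tau}\nonumber\\
&\qquad\times\tr_z\!\big[\varphi_{p_1}e^{-s_3h_\nu}\varphi_{p_2}e^{-s_1h_\nu}\varphi_{p_3}e^{-s_2h_\nu}\big].
\label{T}
\end{align}
By (\ref{general}), $\cT_\nu=c_d\,\eta_d(\nu)\,\cB$. It is enough to evaluate this equation at a single point.

Set $q_3=1$ and let $q_1=q_2$ decrease to zero. The integrands of $\cT_\nu$ and $\cB$ are positive and increase monotonically, so the limit can be taken under both integrals. Since $\varphi_{p_3}\to1$, two heat kernels merge. With $u=s_1+s_2$, $r=s_3$ and $\varphi=\varphi_{p=1}$,
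\begin{align}
\cT_\nu(1,1,0)&=\frac16\int_0^\infty\!du\,dr\,\frac{u^3r}{\tau^3}\,\frac{e^{-ur/\tau}}{(4\pi\tau)^{d/2}}\,\tr_z\!\big[\varphi\,e^{-uh_\nu}\varphi\,e^{-rh_\nu}\big],\label{soft}\\
\cB(1,1,0)&=\frac{4^{1-\mu}\,\Gamma(2+\mu)\Gamma(2-\mu)}{3\,\Gamma(\mu)^2}.\label{B0}
\end{align}

For a free scalar on the boundary the same steps apply, with $\tr_z$ replaced by $1$. Then (\ref{soft}) equals
\[
\frac{\Gamma(2+\mu)\Gamma(2-\mu)\Gamma(\mu)}{6\,(4\pi)^{d/2}\,\Gamma(d)} .
\]
Dividing by (\ref{B0}) gives the value of $c_d$ in (\ref{general}).

\subsection{Contributions of fermions and vectors}

In flat space, the $F^3$ coefficient counts bosonic minus fermionic degrees of freedom. We now show that this remains true at finite AdS radius, provided that the components of a field are assigned shifted values of $\nu$.

\paragraph{Fermions.}
Consider a four-component Dirac field with $\Delta=\frac d2+\nu$ and $\nu>-\frac12$. After rescaling by $z^{d/2}$, its kinetic operator is $\gamma_z\p_z+\gamma_iD_i+\nu/z$. The free propagator is
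\begin{equation}
\Big(-\gamma_z\p_z-i\gamma\cdot\ell+\frac\nu z\Big)\sum_\pm\frac{P_\pm}{h_{\nu\mp1/2}+\ell^2},\qquad P_\pm=\frac{1\pm\gamma_z}2 .
\end{equation}
The three vertices supply $\gamma_1,\gamma_2,\gamma_3$, and we sort the terms of the triangle by the number of factors $\gamma\cdot\ell$.

Terms with zero or two such factors have vanishing trace, as is seen by conjugating with $\gamma_z$. Terms with one factor also have vanishing trace, except for a term proportional to $\ell_4$ in $d=4$, which integrates to zero. In the terms with three factors, each $\gamma_j\,\gamma\cdot\ell$ commutes with $P_\pm$. All three lines therefore carry the same operator $h_{\nu\mp1/2}$.

Including the minus sign for the fermion loop, the numerator is
\[
\tr\big[P_\pm\,\gamma_1\,(\gamma\cdot\ell^{(3)})\,\gamma_2\,(\gamma\cdot\ell^{(1)})\,\gamma_3\,(\gamma\cdot\ell^{(2)})\big],\qquad \ell^{(j)}=\ell-q_je_j .
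\]
In the Gaussian integral, a contraction of two $\ell$'s leaves a trace of $\gamma_1\gamma_2\gamma_3$ with one vector in their span, which vanishes. We may thus replace $\ell^{(j)}$ by $\sum_i(x_i-\delta_{ij})q_ie_i$. The three vectors must supply $\gamma_1,\gamma_2,\gamma_3$ once each. The six possibilities give $q_1q_2q_3\tr P_\pm$ times
\begin{align}
&2x_1x_2x_3+(1-x_1)(1-x_2)(1-x_3)\nonumber\\
&\qquad+(x_1-1)x_2x_3+x_1(x_2-1)x_3+x_1x_2(x_3-1)=4x_1x_2x_3 ,
\end{align}
where we used $x_1+x_2+x_3=1$. Since $\tr P_\pm=2$, each sign gives exactly minus (\ref{scalarnum}). A Dirac field therefore contributes
\[
-T\big[\eta_d(\nu-\tfrac12)+\eta_d(\nu+\tfrac12)\big].
\]
The same trace shows that a free two-component fermion on the boundary contributes minus a free scalar. This completes the derivation of (\ref{general}).

\paragraph{Vectors.}
A complex vector $W$ of mass $m$, with Goldstone field $\theta$, has the quadratic action
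\begin{equation}
\int\!\sqrt g\,\Big[\tfrac12|D_MW_N-D_NW_M|^2+i\bar W^MF_{MN}W^N+|D_M\theta-mW_M|^2\Big].
\end{equation}
Its dimension is $\Delta=\frac d2+\nu$, where $\nu=\sqrt{\mu^2+m^2}$. We use a background-covariant form of Metsaev's modified Lorentz gauge \cite{Metsaev}, adding the term
\begin{equation}
\int dz\,d^dx\;z^{3-d}\,\Big|D_iW_i+z^{d-3}\p_z(z^{3-d}W_z)-\frac{m\theta}{z^2}\Big|^2 .
\end{equation}
Rescale $W$ by $z^{(d-3)/2}$ and $\theta$ by $z^{(d-1)/2}$, and integrate by parts. The terms mixing $W_i$ with $W_z$ and $\theta$ cancel, apart from a coupling to the field strength. The kinetic operator becomes $h-D_iD_i+2iF_{MN}$, where the last term acts only on $W$.

On the $d$ components $W_i$ we have $h=h_\nu$. On the pair $(W_z,\theta)$ we have $h=-\p_z^2+(M-\frac14)/z^2$, with
\begin{equation}
M=\begin{pmatrix}(\frac d2-2)^2+m^2&-2m\\-2m&\frac{d^2}4+m^2\end{pmatrix}.
\end{equation}
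The eigenvalues of $M$ are $(\nu\pm1)^2$. The ghosts have the scalar operator $h_\nu-D_iD_i$, and count as $-2$ complex scalars. Their gauge variations behave as $z^{\nu-1/2}$ in the $(W_z,\theta)$ sector. The boundary conditions in this sector are therefore those of $h_{\nu-1}$ and $h_{\nu+1}$.

It remains to show that the term $2iF_{MN}$ does not contribute. The component $F_{zi}$ turns $W_i$ into $W_z$, so it occurs twice or not at all. If it occurs twice, the result contains $e_1\cdot e_2$ or $e_1\cdot f_3\cdot e_2$, up to permutations, and both vanish. The commutator term in $F_{ij}$ produces only these same two contractions.

What is left is a loop of the components $W_i$, with the same operator $h_\nu$ on every line and with vertices $-2(\ell_j+f_j)\varphi_{p_j}$. By (\ref{ftr}), the Gaussian integral gives
\begin{equation}
\tr\,(\ell_1+f_1)(\ell_2+f_2)(\ell_3+f_3)\ \longrightarrow\ q_1q_2q_3\big[d\,x_1x_2x_3-2(x_1+x_2+x_3)+2\big].
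\end{equation}
The last two terms cancel, which leaves $d$ scalars. Including the pair $(W_z,\theta)$ and the ghosts, a massive vector contributes
\[
T\big[\eta_d(\nu-1)+(d-2)\eta_d(\nu)+\eta_d(\nu+1)\big].
\]

For the gauge field itself we set $m=0$ and $\nu=\mu$, and omit $\theta$, which removes the term $\eta_d(\nu+1)$. The field is real, so there is an overall factor of $\frac12$.

Collecting these results, and writing $\nu=\Delta-\frac d2$ for each field, the complete one-loop answer is
\begin{align}
\eta={}&\frac{C_A}2\big[\eta_d(\tfrac d2-2)+(d-2)\,\eta_d(\tfrac d2-1)\big]+\sum_{\rm scalars}T\,\eta_d(\nu)\nonumber\\
&-\sum_{\rm Dirac}T\big[\eta_d(\nu-\tfrac12)+\eta_d(\nu+\tfrac12)\big]\nonumber\\
&+\sum_{\rm vectors}T\big[\eta_d(\nu-1)+(d-2)\,\eta_d(\nu)+\eta_d(\nu+1)\big].
\label{total}
\end{align}
The sums run over complex fields, and real or Majorana fields count one half. A bare $F^3$ coupling $\alpha$, if present, adds $3\alpha/(2c_d)$.

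\subsection{Evaluation in general $d$}

We now evaluate (\ref{soft}). Let
\[
\sigma=\cosh\rho=\frac{X^2+z^2+z'^2}{2zz'},
\]
where $\rho$ is the geodesic distance between two bulk points with boundary separation $X$. By (\ref{heat}), the scalar propagator $G$ satisfies
\begin{align}
\int_0^\infty\!ds\,\frac{e^{-X^2/4s}}{(4\pi s)^{d/2}}\,e^{-sh_\nu}(z,z')&=(zz')^{\frac{1-d}2}\,G(\sigma),\nonumber\\
G(\sigma)&=\frac1{2(2\pi)^{d/2}}\int_0^\infty\!dt\;t^{\frac d2-1}I_\nu(t)\,e^{-t\sigma}.
\label{G}
\end{align}
The weight in (\ref{soft}) can be written as a Gaussian integral in $d+6$ dimensions:
\begin{equation}
\int d^{d+6}X\,e^{iX_1}\,\frac{e^{-X^2/4u}}{(4\pi u)^{d/2}}\,\Big(\frac{\p}{\p X^2}\Big)^{2}\frac{e^{-X^2/4r}}{(4\pi r)^{d/2}}
=4\pi^3\,\frac{u^3r}{\tau^3}\,\frac{e^{-ur/\tau}}{(4\pi\tau)^{d/2}} .
\end{equation}
Since $\p/\p X^2=(2zz')^{-1}\p_\sigma$, it follows that
\begin{equation}
\cT_\nu(1,1,0)=\frac{\mathcal L[GG'']}{96\pi^3},\qquad
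\mathcal L[f]=\int dz\,dz'\,\frac{\varphi(z)\varphi(z')}{(zz')^{d+1}}\int d^{d+6}X\,e^{iX_1}f(\sigma).
\label{L}
\end{equation}

By (\ref{G}), $GG''$ is a superposition of the functions $e^{-t\sigma}$ with positive weights. It suffices to compute $\mathcal L$ on these functions. Once the Gaussian integral over $X$ is done, every integrand is positive, so the order of integration is immaterial. Define
\[
E_t=\exp\Big[-\frac{t(z^2+z'^2)}{2zz'}-\frac{zz'}{2t}\Big].
\]
The $X$ integral of $e^{-t\sigma}$ equals $(2\pi zz'/t)^{d/2+3}E_t$. We use Macdonald's formula \cite{DLMF},
\[
K_\mu(z)K_\mu(z')=\frac12\int_0^\infty\frac{ds}s\,K_\mu(s)\,E_s .
\]
Changing variables to $zz'$ and $\log(z/z')$ gives
\[
\int dz\,dz'\,zz'\,E_sE_t=\frac{4s^2t^2K_0(s+t)}{(s+t)^2}.
\]
Therefore
\begin{equation}
\mathcal L[e^{-t\sigma}]=\frac{2\cdot4^{1-\mu}}{\Gamma(\mu)^2}\,\frac{(2\pi)^{d/2+3}}{t^{d/2+1}}\int_0^\infty\!ds\;s\,K_\mu(s)\,\frac{K_0(s+t)}{(s+t)^2}.
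\label{Lexp}
\end{equation}

To write this as a Laplace transform in $\sigma$, we use
\begin{align}
\frac{K_0(w)}{w^2}&=\int_1^\infty\!d\sigma\,e^{-w\sigma}k(\sigma),& k&=\rho\cosh\rho-\sinh\rho,\\
\int_0^\infty\!ds\,sK_\mu(s)e^{-s\sigma}&=\frac{\Gamma(2+\mu)\Gamma(2-\mu)}3\,H(\sigma),& H&={}_2F_1\Big(2+\mu,2-\mu;\frac52;\frac{1-\sigma}2\Big).
\end{align}
The factor $t^{-d/2-1}$ in (\ref{Lexp}) acts as an integral of order $\frac d2+1$. Using (\ref{B0}), we find
\[
\mathcal L[e^{-t\sigma}]=2(2\pi)^{d/2+3}\,\cB(1,1,0)\int_1^\infty d\sigma\,\Omega_d(\sigma)\,e^{-t\sigma},
\]
where
\begin{equation}
\Omega_d(\sigma)=\frac1{\Gamma(\frac d2+1)}\int_1^\sigma d\sigma'\,(\sigma-\sigma')^{d/2}\,k(\sigma')H(\sigma').
\label{Omega}
\end{equation}
Substitution in (\ref{L}) gives
\begin{equation}
\eta_d(\nu)=\frac{(2\pi)^{d/2}}{6c_d}\int_1^\infty d\sigma\;\Omega_d(\sigma)\,G(\sigma)\,G''(\sigma).
\label{master}
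\end{equation}
The weight $\Omega_d$ is positive and independent of $\nu$.

The integrand behaves as $(\sigma-1)^{(3-d)/2}$ near $\sigma=1$, and as $\sigma^{-2\nu-3}\log\sigma$ at infinity. For $2<d<5$ the integral therefore converges, and it is analytic in $\operatorname{Re}\nu>-1$. For $d\ge5$ it diverges at short distances, so the $F^3$ coupling is needed as a counterterm and cannot be predicted.

For $\nu\ge0$, the function $I_\nu(t)$ decreases strictly to zero as $\nu$ grows. Equations (\ref{G}) and (\ref{master}) then show that
\begin{equation}
\eta_d(\nu)>0\ \text{ for }\nu>-1,\qquad \eta_d(\nu)\text{ decreases strictly to $0$ on }\nu\ge0 .
\label{mono}
\end{equation}

\subsection{Results in $d=3$ and $d=4$}

In these dimensions $\Omega_d$ is elementary. The integral (\ref{master}) is evaluated in Appendices A and B, and the results are (\ref{eta3}) and (\ref{eta4}). Some special values are
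\begin{align}
\eta_3(-\tfrac12)&=\frac13-\frac8{3\pi^2},&\eta_3(\tfrac12)&=\frac{10}{3\pi^2}-\frac13,\nonumber\\
\eta_4(0)&=\frac74-\frac{\pi^2}6,&\eta_4(1)&=\frac{\pi^2}3-\frac{13}4 .
\end{align}
The gauge field term in (\ref{total}) is therefore
\begin{equation}
\eta_{\rm gauge}=\frac{C_A}{3\pi^2}\quad(d=3),\qquad \eta_{\rm gauge}=\Big(\frac{\pi^2}4-\frac{19}8\Big)C_A\quad(d=4).
\label{gauge}
\end{equation}

The results pass three checks, none of which was used in the derivation.

\emph{Flat space.} Expanding (\ref{eta3}) and (\ref{eta4}) at large $\nu$ gives
\begin{equation}
\eta_3=\frac1{30\pi^2}\Big(\frac1{\nu^2}-\frac{25}{28\nu^4}+\dots\Big),\qquad \eta_4=\frac1{20\nu}-\frac2{105\nu^3}+\dots
\label{large}
\end{equation}
In this limit the loop in (\ref{T}) is local, and a direct evaluation gives
\[
c_d\,\eta_d\to\frac{\Gamma(\frac{5-d}2)\,\nu^{d-5}}{120\,(4\pi)^{(d+1)/2}},
\]
in agreement with (\ref{large}). For $d=3$ this is the known coefficient $\alpha=T/(180\cdot16\pi^2m^2)$. Equation (\ref{total}) also reproduces the known ratios $1:-2:3$ for complex fields of spin $0,\frac12,1$ \cite{HLM}.

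\emph{The unitarity bound.} As $\Delta\to\frac d2-1$, the scalar representation splits into a free boundary field and a scalar representation of dimension $\frac d2+1$. We should therefore have $\eta_d(-1)=1+\eta_d(1)$. In $d=4$ the poles in (\ref{eta4}) cancel and leave $\eta_4(-1)=\frac{\pi^2}3-\frac94$, as required. In $d=3$ the relation is the case $\nu=1$ of (\ref{jump}) below.

\emph{Supersymmetry.} The operator $F^3$ has no supersymmetric completion, so complete multiplets should not contribute. Scalars of dimensions $\Delta$ and $\Delta+1$ do cancel a Dirac field of dimension $\Delta+\frac12$ in (\ref{total}). In $AdS_4$ the gauge field cancels a massless Majorana gaugino. In $AdS_5$ it cancels a real adjoint scalar with $\Delta=2$ together with an adjoint Dirac field with $\Delta=\frac52$.

Finally, in $d=3$ the reflection formula $\psi'(\frac12+\nu)+\psi'(\frac12-\nu)=\pi^2/\cos^2\pi\nu$ and its derivative give
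\begin{equation}
\eta_3(-\nu)-\eta_3(\nu)=\frac{\nu(5-4\nu^2)+2\pi(\nu^2-\frac14)\tan\pi\nu}{\cos^2\pi\nu}.
\label{jump}
\end{equation}
For $0<\nu<1$, a double-trace flow takes a charged operator from $\Delta=\frac32-\nu$ to $\Delta=\frac32+\nu$. The quantity $\eta_{UV}-\eta_{IR}$ is $T$ times (\ref{jump}). The change of scalar correlators under such flows was studied in \cite{GKP}.

\section{Physical measurement}

We now specialize to $d=3$, the case relevant to planar quantum critical systems. We first derive simple bounds relating $\eta$ to the gap.

The function $\eta_3$ is analytic for $\operatorname{Re}\nu\ge0$, and it is $O(|\nu|^{-2})$ at infinity in this half-plane. Apply Cauchy's theorem along the imaginary axis with the kernel $2\nu'/(\nu'^2-\nu^2)$. Only the odd part (\ref{jump}) contributes, and for $\nu>0$ we obtain
\begin{equation}
\eta_3(\nu)=\int_0^\infty\frac{\varrho(\lambda)\,d\lambda}{\lambda^2+\nu^2},\qquad
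\varrho(\lambda)=\frac{\lambda\big[\lambda(5+4\lambda^2)-2\pi(\lambda^2+\frac14)\tanh\pi\lambda\big]}{\pi\cosh^2\pi\lambda}.
\label{spectral}
\end{equation}
The density $\varrho$ is positive. Indeed, the partial fraction expansion of $\tanh$ gives
\[
2\pi(\lambda^2+\tfrac14)\tanh\pi\lambda=4\lambda\Big[1+\sum_{n\ge1}\frac{\lambda^2+\frac14}{\lambda^2+(n+\frac12)^2}\Big]<\lambda(5+4\lambda^2),
\]
because $\sum_{n\ge1}(n+\frac12)^{-2}=\frac{\pi^2}2-4<1$. By (\ref{large}), the total weight of $\varrho$ is $1/(30\pi^2)$ and the mean of $\lambda^2$ is $25/28$. Positivity and Jensen's inequality now give, for every $\Delta>\frac32$,
\begin{equation}
\frac1{30\pi^2\big[(\Delta-\frac32)^2+\frac{25}{28}\big]}<\eta_3(\Delta-\tfrac32)<\frac1{30\pi^2(\Delta-\frac32)^2}.
\label{bounds}
\end{equation}
The expansion (\ref{large}) shows that neither $30\pi^2$ nor $25/28$ can be improved.

Suppose that the charged matter is a single scalar multiplet of known index, with $\Delta\ge\frac32$. By (\ref{mono}), the value of $\eta-\eta_{\rm gauge}$ then determines $\Delta$ uniquely.

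More generally, suppose that all charged matter fields have $\Delta\ge\Delta_{gap}>\frac52$. Let $T_{\rm tot}$ be their total index, with complex scalars, Dirac fields and complex vectors weighted by $1$, $2$ and $3$. Equations (\ref{total}), (\ref{gauge}) and (\ref{bounds}) imply
\begin{equation}
\Big|\eta-\frac{C_A}{3\pi^2}\Big|<\frac{T_{\rm tot}}{30\pi^2(\Delta_{gap}-\frac52)^2}.
\label{gap}
\end{equation}
A measured deviation from $C_A/(3\pi^2)$ thus places an upper bound on the dimension of the lightest charged matter operator, with an explicit constant.

The number $\eta$ can be obtained from a second-order response. In $d=3$ we have $\varphi_p=e^{-pz}$, and (\ref{general}) becomes
\begin{equation}
\langle J_1^aJ_2^bJ_3^c\rangle=\frac{i\eta}4\,f^{abc}\,\frac{q_1q_2q_3}{(p_1+p_2+p_3)^3}.
\end{equation}
Take $e_3$ along Euclidean time, so that $J_3$ is the charge density, and continue $q_3\to i\omega$. No branch point is crossed as long as $0<\omega<q_1,q_2$.

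The sources are then two crossed transverse waves of opposite frequencies. One is $A_x^a$, with wave number $q_2$ along $y$. The other is $A_y^b$, with wave number $q_1$ along $x$. At zero temperature, and in units where the critical velocity is one, their cross term induces a static density wave of amplitude
\begin{equation}
|\delta\rho^c|=\frac{|\eta\,f^{abc}A^a_xA^b_y|\;\omega\,q_1q_2}{4\Big(\sqrt{q_1^2-\omega^2}+\sqrt{q_2^2-\omega^2}+\sqrt{q_1^2+q_2^2}\Big)^3}.
\end{equation}
The sign of $\eta$ determines the phase of the wave. The Yang--Mills structure contributes nothing at any $\omega,q_1,q_2$. By contrast, the position-space test of \cite{Betre} requires tuning to a zero of one structure.

To conclude, we have computed the $F^3$ structure of the three-point current correlator at one loop, exactly in the dimensions of the bulk fields. For the theories (\ref{action}), the result sharpens the estimate $1/\Delta_{gap}^2$ in three ways.

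First, the effect is of order $1/C_J$ relative to the Yang--Mills term. In $d=3$, where $n_B+n_F=16/g^2$ at leading order \cite{FMMR}, the relative size is $g^2\eta/16$. Second, the structure does not disappear at infinite gap, since the gauge field loop (\ref{gauge}) remains and must be subtracted. Third, the heavy fields decouple as $1/\Delta^2$ in $d=3$ but only as $1/\Delta$ in $d=4$. Equations (\ref{eta3}), (\ref{eta4}) and (\ref{total}) give their contribution whether or not the gap is large.

\appendix

\section{Calculation of $\eta_3$}

Set $\sigma=2Y-1$ and $y=Y-1$. In this appendix a prime denotes $d/dY$. For $d=3$ we have $H=Y^{-3/2}$. Define
\[
\chi=\frac{\operatorname{arcsinh}\sqrt y}{\sqrt{1+y}}=\sqrt y\;{}_2F_1(1,1;\tfrac32;-y).
\]
Then $kH=4\chi+4\chi'-2/\sqrt y$.

Integrating the series term by term, the integral of order $\frac12$ of $\chi$ with respect to $y$ is $\frac{\sqrt\pi}2\log Y$. The corresponding integral of $kH$ is therefore $2\sqrt\pi(\log Y+1/Y-1)$. After two more integrations, (\ref{Omega}) becomes
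\begin{equation}
\Omega_3=8\sqrt{2\pi}\,\varpi(Y),\qquad \varpi=\big(\tfrac12Y^2+Y\big)\log Y-\tfrac54Y^2+Y+\tfrac14 .
\end{equation}
The propagator is $G=-\p_\sigma Q/(4\pi^2)$, where $Q=Q_{\nu-1/2}(\sigma)$ is the Legendre function of the second kind. With $R=Q'$, equation (\ref{master}) reads
\begin{equation}
\eta_3=\frac8{3\pi^2}\int_1^\infty dY\,\varpi\,RR'' .
\label{A1}
\end{equation}

Let $w=Y(Y-1)$, so that $w'=\sigma$ and $\sigma^2=4w+1$. Let $L=\nu^2-\frac14$. The Legendre equation and its derivative are
\[
wR'+\sigma R=LQ,\qquad wR''+2\sigma R'=(L-2)R .
\]
Define $E=L\sigma Q^2-2wQR-w\sigma R^2$. Direct differentiation gives
\begin{align}
E'&=R^2,\nonumber\\
(LQ^2-wR^2)'&=\sigma R^2,\nonumber\\
(wQR)'&=wR^2+LQ^2,\nonumber\\
\big((L-2)R^2-wR'^2\big)'&=3\sigma R'^2,\nonumber\\
\big(wRR'+\tfrac12\sigma R^2\big)'&=wR'^2+(L-1)R^2,\nonumber\\
\big((L-7)\sigma R^2-10wRR'-w\sigma R'^2\big)'&=3R'^2-(8L-6)R^2 .
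\end{align}

Write $\simeq$ for equality up to the derivative of a quadratic form in $Q,R,R'$ whose coefficients are polynomials in $Y$ and $L$. The identities show that $R^2$, $\sigma R^2$, $R'^2$, $\sigma R'^2$ and $wR'^2$ are all $\simeq0$. After integration by parts, the same holds for $RR''$ times any quadratic polynomial in $Y$. In particular $(\frac12Y^2+Y)RR''=U'$, where
\begin{equation}
U=\big(\tfrac52Y^2-Y\big)RR'+\tfrac12wYR'^2-\tfrac12\big[(L-5)Y+3\big]R^2-\tfrac32(L-1)E .
\end{equation}
It follows that
\[
\varpi RR''-(U\log Y)'\simeq-\frac UY\simeq\frac32\,\frac{R^2+(L-1)E}Y .
\]

Since $wR^2\simeq-LQ^2$ and $2(Y-1)QR\simeq-Q^2$, we have
\[
E/Y\simeq(4L+1)Q^2-LQ^2/Y .
\]
Differentiating $(Y-1)R^2$ and $(Y-1)QR$ gives
\[
R^2/Y\simeq-LQR/Y\simeq L^2Q^2/Y .
\]
Combining these relations,
\begin{equation}
\varpi RR''\simeq(U\log Y)'+\frac32\Big[(L-1)(4L+1)+\frac LY\Big]Q^2 .
\label{A2}
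\end{equation}

For $\nu>0$ the two integrals that remain are
\begin{equation}
\int_1^\infty Q^2\,dY=\frac{\psi'(\nu+\frac12)}{4\nu},\qquad \int_1^\infty\frac{Q^2}Y\,dY=-\frac14\psi''(\nu+\tfrac12).
\label{A3}
\end{equation}
The first is standard \cite{DLMF}. For the second, use the contiguous relation
\[
(\sigma+1)\,\p_\sigma(Q_{j+1}-Q_j)=(j+1)(Q_{j+1}+Q_j),
\]
together with $Q_{j+1}-Q_j\to-1/(j+1)$ as $\sigma\to1$. These give
\[
\int_1^\infty\frac{Q_j^2-Q_{j+1}^2}{\sigma+1}\,d\sigma=\frac1{2(j+1)^3}.
\]
Summing over $j=\nu-\frac12,\nu+\frac12,\dots$ proves the formula.

It remains to find the boundary terms in (\ref{A2}). Those at infinity are $O(Y^{-2\nu}\log Y)$ and vanish. Near $Y=1$,
\[
Q=-\tfrac12\,l\,P+\widetilde P,\qquad l=\log(Y-1)+2\psi(\nu+\tfrac12)-2\psi(1),
\]
where $P$ and $\widetilde P$ are power series in $Y-1$ with coefficients polynomial in $L$. The boundary term is thus a Laurent series in $Y-1$ with coefficients polynomial in $l$ and $L$. It has a finite limit, because (\ref{A1}) and (\ref{A3}) converge. The limit cannot contain $l$, so it is a polynomial in $L$. Hence
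\begin{equation}
\pi^2\eta_3=\nu(4\nu^2-5)\psi'(\nu+\tfrac12)-(\nu^2-\tfrac14)\psi''(\nu+\tfrac12)+\text{polynomial in }\nu^2 .
\end{equation}

The first two terms equal $4\nu^2-\frac{13}3+O(\nu^{-2})$ at large $\nu$. By (\ref{mono}), $\eta_3\to0$, so the polynomial is $-4\nu^2+\frac{13}3$. This proves (\ref{eta3}) for $\nu>0$, and analyticity extends it to $\nu>-1$.

\section{Calculation of $\eta_4$}

For $d=4$,
\[
H=\frac32\,\frac{\sinh\rho\cosh\rho-\rho}{\sinh^3\rho},\qquad G=-\frac1{8\pi^2}\,\p_\sigma\frac{e^{-\nu\rho}}{\sinh\rho}.
\]
The three integrations in (\ref{Omega}) give, in turn,
\begin{align}
\tfrac23\p_\sigma^2\Omega_4&=\frac{\rho^2}{\sinh\rho}+\rho\cosh\rho-2\sinh\rho,\nonumber\\
\tfrac23\p_\sigma\Omega_4&=\tfrac13\rho^3+\rho+\tfrac14\rho\cosh2\rho-\tfrac58\sinh2\rho,\nonumber\\
\tfrac23\Omega_4&=\tfrac13\rho^3\cosh\rho-\rho^2\sinh\rho+\rho\big(\tfrac16\cosh^3\rho+\tfrac{11}4\cosh\rho\big)\nonumber\\
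&\qquad-\tfrac{35}{12}\sinh\rho-\tfrac{17}{36}\sinh^3\rho .
\end{align}

Let $\xi=\coth\rho$ and $s=\xi^2-1$. Then $64\pi^4\,G\,\p_\sigma^2G=e^{-2\nu\rho}s^3\,\Pi$, where
\begin{equation}
\Pi=\nu^4+17\nu^2+6+21(\nu^2+1)s+15s^2+\nu\xi\,(7\nu^2+17+30s).
\end{equation}
Equation (\ref{master}) becomes
\begin{equation}
\eta_4=3\int_0^\infty\!d\rho\,e^{-2\nu\rho}\,\Pi\Big[\tfrac13\rho^3\xi s^2-\rho^2s^2+\rho\,\xi\big(\tfrac{35}{12}s^2+\tfrac16s\big)-\tfrac{35}{12}s^2-\tfrac{17}{36}s\Big].
\label{B1}
\end{equation}

We expand in powers of $e^{-2\rho}$. The coefficient $b_j(n)$ of $e^{-2n\rho}$ in $s^j$ is a polynomial in $n$, given for $n\ge1$ by
\[
b_1=4n,\qquad b_{j+1}=\frac{2(n^2-j^2)}{j(2j+1)}\,b_j .
\]
The coefficient in $\xi s^j$ is $nb_j/j$. The coefficients in $\Pi s^2$, $\xi\Pi s^2$ and $\xi\Pi s$ are then $b_2u$, $b_2v$ and $V$ respectively, where
\begin{align}
70u&=20n^4+140\nu n^3+(294\nu^2+34)n^2+35\nu(7\nu^2+1)n+70\nu^4+14\nu^2-36,\nonumber\\
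70v&=5n^5+40\nu n^4+(98\nu^2+33)n^3+\nu(98\nu^2+138)n^2\nonumber\\
&\qquad+(35\nu^4+203\nu^2-2)n+\nu(98\nu^2-2),\nonumber\\
V&=b_1\big[(\nu^4+17\nu^2+6)n+\nu(7\nu^2+17)\big]\nonumber\\
&\qquad+b_2\big[n^3+6\nu n^2+\tfrac12(21\nu^2+13)n+\nu(7\nu^2+23)\big].
\end{align}

Insert a factor $\rho^\epsilon$ in (\ref{B1}). For large $\operatorname{Re}\epsilon$ we may integrate term by term. Re-expanding the polynomials in powers of $n+\nu$ gives a finite sum of Hurwitz zeta functions $\zeta(j+\epsilon,\nu+1)$, with coefficients polynomial in $\nu$.

Now continue to $\epsilon=0$. The terms with $j\le0$ become Bernoulli polynomials. The pole of the term with $j=1$ must cancel, since (\ref{B1}) converges. Its coefficient is therefore $O(\epsilon)$, and this term also leaves a polynomial. The terms with $j\ge2$ come from the poles of order at least two, at $n=-\nu$, of
\begin{equation}
\frac{b_2v}{8(n+\nu)^4}-\frac{b_2u}{4(n+\nu)^3}+\frac{35b_2v+2V}{48(n+\nu)^2}.
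\label{B2}
\end{equation}

With $\delta=n+\nu$, we have $V=O(\delta)$ and
\begin{align}
b_2&=\tfrac83\big[-\nu(\nu^2-1)+(3\nu^2-1)\delta\big]+O(\delta^2),\nonumber\\
70u&=-(\nu^2-4)(\nu^2-9)-3\nu(\nu^2+11)\delta+O(\delta^2),\nonumber\\
70v&=-2(\nu^4-13\nu^2+1)\delta+3\nu(13-2\nu^2)\delta^2+O(\delta^3).
\end{align}
Thus (\ref{B2}) equals
\[
-\frac{\nu(\nu^2-1)}{3\delta^3}-\frac{3\nu^4-9\nu^2+2}{6\delta^2}+O(\delta^{-1}),
\]
and
\begin{equation}
\eta_4=-\nu(\nu^2-1)\,\zeta(3,\nu+1)-\tfrac12(3\nu^4-9\nu^2+2)\,\zeta(2,\nu+1)+\text{polynomial in }\nu .
\end{equation}

At large $\nu$ the first two terms equal $-\frac14(6\nu^3-3\nu^2-15\nu+7)+O(\nu^{-1})$. The condition $\eta_4\to0$ from (\ref{mono}) fixes the polynomial. Since $\zeta(2,x)=\psi'(x)$ and $\zeta(3,x)=-\frac12\psi''(x)$, this proves (\ref{eta4}).

\end{document}
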